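# Stable dark gap solitons and vortices of any charge in a Bose–Einstein condensate with defect-free optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A repulsive Bose–Einstein condensate in an optical lattice can carry dark gap modes, which are density dips in a nonlinear Bloch wave whose chemical potential lies in a band gap. Two-dimensional dark gap solitons have been computed with the help of lattice defects, and their construction in a perfect lattice was left open. We solve this problem for sufficiently deep lattices, with proofs for the full Gross–Pitaevskii equation. In two and three dimensions, every finite set of wells with connected complement is the core of an exponentially localized, linearly stable dark soliton or cluster. In one dimension, every finite set is. In two dimensions we also obtain linearly stable dark vortices of every topological charge. The results hold in every gap between the levels of a single well, apart from a discrete set of resonances. In the first gap the only resonance is the midpoint.

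## 1 Introduction

A Bose–Einstein condensate (BEC) is a nonlinear medium for matter waves, and an optical lattice gives it an adjustable band structure.[1] With repulsive interactions, the gaps of this structure support bright solitons, which have been observed.[2] At the same chemical potentials the condensate can fill the whole lattice as a nonlinear Bloch wave. A dark gap mode is a localized depletion of that wave.

Zeng and Zeng[3] studied such modes numerically. They found stable solitons and clusters in a perfect one-dimensional (1-D) lattice. In two dimensions they used defects in the potential, and obtained stable vortices with charges up to two. They reported that a perfect 2-D lattice does not support these dark modes, and posed their creation in such a lattice as an open problem.

Other work bears on the question. In one dimension, the computations were extended to quintic nonlinearity,[4] and there are existence theorems.[5,6] Reference 6 leaves the spectral stability of its dark solitons unresolved, because zero lies in the essential spectrum. In two dimensions, charge-one vortices on a Bloch background have been computed.[7,8] For the discrete nonlinear Schrödinger equation, dark solitons with empty sites can be stable at weak coupling,[9–11] and Cuevas et al.[12] numerically found stable dark vortices of charges one and two on finite lattices. Rigorous reductions to the discrete equation[13,14] concern chemical potentials close to one band. Across a gap, the neglected bands matter, since they can resonate with the negative-energy modes of the core.

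Here we treat the continuous equation on the infinite perfect lattice. For large depth we prove the existence and linear stability of:

- 1-D dark gap solitons and clusters with any finite set of empty wells (Theorem 1);
- 2-D and 3-D dark gap solitons and clusters, which settles the problem of Ref. 3 in this regime (Theorem 2);
- 2-D dark gap vortices of every charge (Theorem 3).

To our knowledge, these are the first stability proofs for dark gap modes of the continuous equation, and the first stable dark vortices of arbitrary charge in a perfect optical lattice.

The idea of starting from decoupled wells and reducing to their phases is due to MacKay and Aubry.[15,16] The limiting phase equation for a dark vortex appears in Ref. 12. We also use standard semiclassical localization and exponential weights,[17] index counting,[18] and Meyers' interpolation argument.[19]

Section 2 presents the model and the method. Section 3 treats 1-D modes, multidimensional modes and vortices in turn. Section 4 concludes.

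## 2 Model and Analytical Method

### 2.1 Model

For $d=1,2,3$ and $g>0$, we consider

$$i\psi_t=-\tfrac12\nabla^2\psi+V_0\sum_{j=1}^d\sin^2x_j\,\psi+g|\psi|^2\psi .\tag{1}$$

Put $\omega=\sqrt{2V_0}$ and write the chemical potential as $\mu=\omega\sigma$, with $\sigma=d/2+\nu$ and $\nu>0$. The substitution $y=\sqrt\omega\,x$, $\tau=\omega t$, $\psi=\sqrt{\omega/g}\,e^{-i\mu t}u$ gives

$$iu_\tau=G(u):=\left(-\tfrac12\Delta+W-\sigma\right)u+|u|^2u,\qquad W=\frac\omega2\sum_j\sin^2x_j .\tag{2}$$

From now on, derivatives and integrals refer to $y$. The wells are at $y=Ln$, where $L=\pi\sqrt\omega$ and $n\in\mathbb Z^d$. The cubic cell centered at $Ln$ is $B_n$.

We set $\varepsilon=e^{-\omega}$. The symbol $O(\varepsilon^{a-})$ means $O(\varepsilon^{a-\delta})$ for every $\delta>0$, so it absorbs powers of $\omega$. The symbol $o(\cdot)$ refers to $\omega\to\infty$.

We identify $\mathbb C$ with $\mathbb R^2$ and use $\langle u,v\rangle=\operatorname{Re}\int\bar uv$. Spectra are those of the complexified operators. The linearization of Eq. (2) about $u$ is

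$$v_\tau=Av,\qquad A=-i\mathcal H,\qquad \mathcal Hv=\left(-\tfrac12\Delta+W-\sigma+2|u|^2\right)v+u^2\bar v .$$

We write $\operatorname{ind}\mathcal H$ for the largest dimension of a subspace on which the form $\langle v,\mathcal Hv\rangle$ is negative definite. A stationary solution is **linearly stable** if

$$\|e^{\tau A}\|_{H^1\to H^1}\le C(1+|\tau|)\quad\text{for all }\tau\in\mathbb R.\tag{3}$$

This puts the whole spectrum of $A$ on the imaginary axis, so it implies the eigenvalue criterion used in Ref. 3.

### 2.2 A Single Well and Its Resonances

The operator $h=-\frac12\Delta+\frac12|y|^2-\sigma$ has eigenvalues $l-\nu$, $l=0,1,\dots$. Let $k$ be the number of negative ones, counted with multiplicity on real functions.

The equation $hQ+Q^3=0$ has a unique positive finite-energy solution. It minimizes $\int(QhQ+\frac12Q^4)$, which is strictly convex in $Q^2$.[20] The operator $h_-=h+Q^2$ is nonnegative with kernel spanned by $Q$. Hence $h_+=h+3Q^2$ is positive definite.

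The linearization about $Q$ has compact resolvent. Its nonzero eigenvalues are $\pm i\Omega$, where $h_-h_+f=\Omega^2f$ for some $f\ne0$. Such an $f$ is orthogonal to $Q$ and satisfies $\int\bar fh_+f=\Omega^2\int\bar fh_-^{-1}f$. We may therefore take $\Omega$ positive, and

$$\Omega\ge\gamma,\tag{4}$$

where $\gamma>0$ is the second eigenvalue of $h_-$. The same bound holds within each parity class.

Call $\nu$ **resonant** if $2\nu$ is an integer, or if $\nu-l$ is one of the frequencies $\Omega$ for some integer $0\le l<\nu$.

**Lemma 1.** *Each bounded interval contains finitely many resonant values. The only one in $(0,1)$ is $1/2$.*

*Proof.* Since $h_+$ is invertible, $Q$ is analytic in $\nu$. The number $\gamma$ is positive, continuous in $\nu$, and at least $1-\nu$. By Eq. (4), $\nu-l$ is not a frequency when $\nu$ is slightly larger than $l$. The analytic Fredholm theorem on $(l,\infty)$ then shows that it is a frequency only at isolated points. This proves the first claim.

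Now let $\nu<1$. If $f$ is even in every coordinate, Eq. (4) in that class gives $\Omega\ge2-\nu>\nu$. Otherwise we may assume that $f$ is odd in $y_1$. On the half-space $y_1>0$, the Dirichlet inverses of $h_\pm$ preserve positivity, so

$$|f|\le\Omega^2h_+^{-1}h_-^{-1}|f|.$$

The identities $h_-(y_1Q)=-\partial_1Q$ and $h_+\partial_1Q=-y_1Q$ give $h_-^{-1}h_+^{-1}(y_1Q)=y_1Q$. Integrating the inequality against $y_1Q$ yields $\Omega\ge1>\nu$. ∎

Below, $\nu$ ranges over a compact set $\mathcal N\subset(0,\infty)$ of nonresonant values. To obtain uniformity on $\mathcal N$, it suffices to argue along sequences with $\omega\to\infty$ and $\nu$ convergent.

### 2.3 Tunneling Between Wells

On the cube $D=\{|x_j|<3\pi/4\}$, put $\rho=\sum_j(1-\cos x_j)$.

**Lemma 2.** *For large $\omega$ there is a function $q\ge0$ with cubic symmetry, supported in $\{x\in D:\rho\le5/3\}$, such that $\|q-Q\|_\infty=o(1)$ and, for each $0<\kappa<1$,*

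$$|q|+|\nabla q|\le C_\kappa\omega^{1/2}e^{-\kappa\omega\rho},\qquad \|G(q)\|_\infty=O(\varepsilon^{3/2-}),$$

$$J:=-2\int_{x_1=\pi/2}q\,\partial_1q\ \ge\ \varepsilon^{9/4}.$$

*Proof.* Let $\tilde q\ge0$ minimize the energy of Eq. (2) on $D$ with zero boundary values. A cutoff of $Q$ has energy below a negative constant, so $\tilde q$ is positive and $\int\tilde q^4\ge c$. It is unique, and hence symmetric. The maximum principle gives $\tilde q^2\le\sigma$.

On $D$, both $W$ and $\omega\rho$ are comparable to $|y|^2$, and

$$\left(-\tfrac12\Delta+W-\sigma\right)e^{-\kappa\omega\rho}\ge\left[(1-\kappa^2)W-\sigma-\tfrac d2\right]e^{-\kappa\omega\rho}.$$

The right side is positive outside a fixed ball. Comparison gives $\tilde q\le C_\kappa e^{-\kappa\omega\rho}$. Interior estimates on balls of radius $\omega^{-1/2}$ give the gradient bound. By compactness and the uniqueness of $Q$, we have $\|\tilde q-Q\|_\infty=o(1)$.

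Set $q=\chi(\rho)\tilde q$, where the smooth cutoff $\chi$ equals $1$ below $3/2$ and $0$ above $5/3$. Then $G(q)$ is supported in $\rho\ge3/2$ and has the stated size.

For the lower bound, fix a small $\delta>0$ and put $\Theta(x_1)=1-\cos x_1+\delta x_1$. In the tube $0<x_1<2\pi/3$, $|y_j|<\pi/2$ for $j\ge2$, consider

$$\underline q=c\left(e^{-\omega\Theta(x_1)}-e^{-\omega\Theta(2\pi/3)}\right)\prod_{j\ge2}\cos y_j .$$

In this tube,

$$W\le\tfrac\omega2\sin^2x_1+C,\qquad \partial_1^2e^{-\omega\Theta}\ge(\omega\sin^2x_1+\omega\delta^2-1)e^{-\omega\Theta}.$$

Thus $\underline q$ is a subsolution of $-\frac12\Delta+W$ for large $\omega$, whereas $\tilde q$ is a supersolution. For a small fixed $c$, we have $\underline q\le\tilde q$ on the boundary of the tube, and hence inside it.

Integrating $qG(q)$ over $x_1>\pi/2$ gives

$$\frac J4=\int_{x_1>\pi/2}\left[\tfrac12|\nabla q|^2+(W-\sigma+q^2)q^2\right]+O(\varepsilon^{3-}).$$

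Here $W-\sigma\ge1$ on the support of the integrand. On a unit box next to the face, $q\ge\underline q\ge\varepsilon^{1+2\delta}$. Taking $\delta<1/16$ finishes the proof. ∎

### 2.4 Reduction to the Phases of the Wells

A **pattern** is a sequence $z=(z_n)$ with $z_n=0$ on a set $S$ of empty wells and $|z_n|=1$ on $\Lambda=\mathbb Z^d\setminus S$. Put

$$q_n=q(\cdot-Ln),\qquad u_z=\sum_nz_nq_n .$$

Let $\rho_n$ be the corresponding translate of $\rho$. Where the supports of $q_n$ and $q_{n'}$ meet, each coordinate in which $n$ and $n'$ differ contributes $2$ to $\rho_n+\rho_{n'}\le10/3$. So only nearest neighbors overlap, and then $q_nq_{n'}=O(\varepsilon^{2-})$. Outside the interior of $B_n$, both $q_n$ and $\nabla q_n$ are $O(\varepsilon^{1-})$. On a cell face, only the two adjacent $q_n$ can be nonzero.

Fix a smooth nonzero function $\beta\ge0$ supported in the unit ball. To fix the phase of each occupied well, define

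$$\beta_n=iz_n\beta(\cdot-Ln),\qquad Pv=(\langle\beta_n,v\rangle)_{n\in\Lambda},\qquad \mathcal K=\mathcal H+P^*P .$$

**Lemma 3.** *Suppose $\|u-u_z\|_\infty\le\varepsilon$. For large $\omega$, uniformly in $z$:*

*(a) $\mathcal K$ is invertible on $L^2$ and on bounded functions, with*

$$\|\mathcal K^{-1}f\|_{C^1(B_n)}\le\omega^C\sum_{n'}e^{-2|n-n'|}\|f\|_{L^\infty(B_{n'})}.\tag{5}$$

*(b) If $S$ is finite, then $\operatorname{ind}\mathcal K=2k|S|$.*

*(c) If $S$ is finite, then $A$ has an invariant subspace $X_-\subset H^2$ of dimension $2k|S|$ on which $\mathcal H$ is negative definite.*

*Proof.* Choose a smooth partition $\chi_*^2+\sum_n\chi_n^2=1$. Here $\chi_n=1$ within distance $\omega^{1/8}$ of $Ln$ and vanishes beyond twice that distance. The first two derivatives of all these functions are $o(1)$.

On the support of $\chi_n$, we have $W=\frac12|y-Ln|^2+o(1)$ and $u=z_nQ(\cdot-Ln)+o(1)$. On the support of $\chi_*$, we have $W\ge c\omega^{1/4}$ and $u=o(1)$. Up to translation, phase rotation and $o(1)$ errors, $\mathcal H$ therefore has three local models:

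- $h_+\oplus h_-$ in an occupied well;
- $h\oplus h$ in an empty well;
- $-\frac12\Delta+\max(W,c\omega^{1/4})-\sigma$ between the wells.

For $\mathcal K$, the occupied model is $h_+\oplus(h_-+\beta\otimes\beta)$. It is positive definite because $\int\beta Q>0$.

Let $T$ be $\mathcal K$ or $A$, with local models $T_a$. Let $\lambda$ range over a compact set that avoids their spectra. The model resolvents are uniformly bounded from $L^2$ to $H^1$. Apply $T-\lambda$ to $\sum_a\chi_a(T_a-\lambda)^{-1}\chi_a$. The result is $1+o(1)$, since the commutators and coefficient errors are $o(1)$ from $H^1$ to $L^2$ and the supports have bounded overlap. The same holds for the adjoint. Hence

$$(T-\lambda)^{-1}=\sum_a\chi_a(T_a-\lambda)^{-1}\chi_a+o(1)\quad\text{as maps }L^2\to H^1.\tag{6}$$

(a) Take $T=\mathcal K$ and $\lambda=0$. Conjugation by the weights $\exp[\pm2(1+|y/L-n'|^2)^{1/2}]$ changes $\mathcal K$ by $O(1/L)$ as a map $H^1\to L^2$. The inverse is therefore bounded in these weighted spaces too. This gives the decay in Eq. (5) for local $L^2$ norms, and the uniqueness of bounded solutions. Interior elliptic estimates convert the norms at the cost of a power of $\omega$.

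(b) We have $\mathcal K\ge-\sigma$. Integrate Eq. (6) around the negative spectrum. The negative spectral projection is $E+o(1)$, where

$$E=\sum_{n\in S}\chi_n\pi_n\chi_n$$

and $\pi_n$ projects onto the $2k$ negative modes of the empty well $n$. The operator $E$ is within $o(1)$ of an orthogonal projection of rank $2k|S|$. Projections at distance less than one have equal rank.

(c) Integrate Eq. (6), with $T=A$, over small circles about $\pm i(\nu-l)$, $0\le l<\nu$. By nonresonance, the only model modes enclosed are the negative modes of the empty wells. The resulting real spectral projection is $\Pi=E+o(1)$. Let $X_-$ be its range.

Inserting a factor $\lambda$ in the integral gives $\mathcal H\Pi=\sum_{n\in S}\chi_nh\pi_n\chi_n+o(1)$, with $h$ centered at $Ln$. For $v\in X_-$, it follows that

$$\langle v,\mathcal Hv\rangle\le-c\langle v,Ev\rangle+o(1)\|v\|^2=(-c+o(1))\|v\|^2 .\qquad∎$$

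With $z=0$ and $u=0$, Eq. (6) shows that the linear spectrum in any bounded window concentrates at the levels $d/2+l$. Cut-off oscillator states show that there is spectrum near each level. Thus $\mu$ lies in a finite band gap, and $0<\nu<1$ is the first one.

**Lemma 4.** *For every pattern, the equation $G(U)+P^*PU=0$ has a unique solution $U_z=u_z+w_z$ with $\|w_z\|_\infty\le\varepsilon$. It depends smoothly on the phases. With $\delta_n=\sup_{n'}e^{-|n-n'|}|z_{n'}-z'_{n'}|$,*

$$\|w_z\|_{C^1}=O(\varepsilon^{3/2-}),\qquad\|w_z-w_{z'}\|_{C^1(B_n)}\le O(\varepsilon^{3/2-})\,\delta_n.\tag{7}$$

*Proof.* We have $Pu_z=0$. Also, $G(u_z)$ equals $\sum z_nG(q_n)$ plus nearest-neighbor cubic terms of size $O(\varepsilon^{2-})$. Let $\mathcal K_z$ denote $\mathcal K$ at $u=u_z$. The equation becomes

$$w=-\mathcal K_z^{-1}\left[G(u_z)+2u_z|w|^2+\bar u_zw^2+|w|^2w\right].$$

By Eq. (5), the right side is a contraction of the ball $\|w\|_\infty\le\varepsilon$. This gives existence, uniqueness, smoothness and the first estimate.

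Subtracting the equations for $z$ and $z'$ gives, on $B_n$,

$$|\mathcal K_z(w_z-w_{z'})|\le O(\varepsilon^{3/2-})\max_{|n'-n|\le1}|z_{n'}-z'_{n'}|+C\varepsilon|w_z-w_{z'}|.$$

Apply Eq. (5) in the norm $\sup_ne^{-|n-n_0|}\|\cdot\|_{L^\infty(B_n)}$ and absorb the last term. This gives the second estimate at any site $n_0$. ∎

We call $U_z$ a **dark mode with core $S$** when $G(U_z)=0$. Such a mode equals $z_nQ(\cdot-Ln)+o(1)$ in each occupied cell and is $O(\varepsilon^{1-})$ throughout the core.

Uniqueness gives $U_{e^{i\theta}z}=e^{i\theta}U_z$ and $U_{\bar z}=\overline{U_z}$. If $z$ is real, then $U_z$ is real and $PU_z=0$. **Every real pattern therefore gives an exact stationary solution.**

In particular, $z\equiv1$ gives a periodic solution $\Phi$. It is positive where $W\le\sigma$, since it is close to a translate of $Q$ there. The maximum principle makes it positive everywhere. It is the ground-state nonlinear Bloch wave.

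### 2.5 Stability Criterion

**Lemma 5.** *A dark mode with finite core is linearly stable if $\operatorname{ind}\mathcal H\le2k|S|$.*

*Proof.* The flow $e^{\tau A}$ preserves $X_-$ and the bilinear form of $\mathcal H$. It therefore preserves the $\mathcal H$-orthogonal complement $X_+$, and $H^1=X_-\oplus X_+$. On $X_-$ the conserved form is definite, so the flow is bounded. On $X_+$ the form is nonnegative, because a negative direction would raise the index above $\dim X_-$.

For a solution in $X_+$, the Cauchy–Schwarz inequality for this form gives

$$\|v_\tau\|_{H^{-1}}=\|\mathcal Hv\|_{H^{-1}}\le C\langle v,\mathcal Hv\rangle^{1/2}.$$

The right side is conserved, so $\|v\|_{H^{-1}}$ grows at most linearly. Finally,

$$\|v\|_{H^1}^2\le C\langle v,\mathcal Hv\rangle+C\|v\|_{H^1}\|v\|_{H^{-1}},$$

which gives Eq. (3). ∎

## 3 Analytical Results

Each theorem holds for all $g>0$, $\nu\in\mathcal N$ and $V_0\ge V_*$. The threshold $V_*$ depends only on $d$, $\mathcal N$, the core and the charge.

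### 3.1 One-dimensional Dark Gap Solitons and Clusters

**Theorem 1.** *Every finite set $S\subset\mathbb Z$ is the core of a real, linearly stable dark mode. The mode approaches $\Phi$ exponentially at $-\infty$ and $(-1)^{k|S|}\Phi$ exponentially at $+\infty$.*

*Proof.* Take $z_n=1$ far to the left. If consecutive occupied sites $n<n'$ enclose $s\ge0$ empty sites, set $z_{n'}=(-1)^{ks}z_n$. Then $u=U_z$ is stationary, and Eq. (7) gives the limits.

Since $u$ is real, $\mathcal H=L_+\oplus L_-$, where $L_-=-\frac12\partial_y^2+W-\sigma+u^2$ and $L_+=L_-+2u^2$. The partition in Lemma 3 gives

$$\langle v,L_\pm v\rangle=\sum_a\langle\chi_av,L_\pm\chi_av\rangle-o(1)\|v\|^2 .$$

Impose $k$ orthogonality conditions in each empty well. Since $h_+>0$, the form of $L_+$ is then positive. Hence $\operatorname{ind}L_+\le k|S|$.

Apply the same argument to $L_-$ on $(Ln,Ln')$ with Dirichlet conditions. The two half-wells at the ends contribute positively, since $h_-\ge\gamma$ on odd functions. So this form is positive definite on a subspace of codimension at most $ks$.

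Suppose $u$ has $N$ zeros in the interval. They are simple, because $L_-u=0$. The pieces of $u$ between successive zeros span a space on which the form vanishes, so $N-1\le ks$. Our choice of signs forces $N\equiv ks\pmod2$. Hence $N\le ks$, and $u$ has at most $k|S|$ zeros on the line.

For a smooth compactly supported $v$ that vanishes at these zeros,

$$\langle v,L_-v\rangle=\tfrac12\int u^2\,|(v/u)'|^2\ge0 .$$

Thus $\operatorname{ind}L_-\le k|S|$, and Lemma 5 applies. ∎

The empty wells may be adjacent, so deep lattices require no minimum spacing within a cluster.

### 3.2 Two- and Three-dimensional Dark Gap Solitons and Clusters

Let $d\ge2$, let $S$ be finite, and suppose that $\Lambda$ is connected by nearest-neighbor bonds. A field on bonds is antisymmetric, $f_{n'n}=-f_{nn'}$, and has divergence $(\operatorname{div}f)_n=\sum_{n'}f_{nn'}$.

A **phase field** $\xi$ is a real field on the bonds of $\Lambda$ whose circulations lie in $2\pi\mathbb Z$. It determines a pattern, up to a common phase, by $z_{n'}=z_ne^{i\xi_{nn'}}$.

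**Lemma 6.** *There is a field $I(\xi)=J\sin\xi+r(\xi)$ on the bonds of $\Lambda$, with $r(0)=0$ and*

$$\|r(\xi)-r(\xi')\|_{\ell^p}\le o(J)\,\|\xi-\xi'\|_{\ell^p}\qquad(1\le p\le\infty),\tag{8}$$

*which has the following property. If $\operatorname{div}I(\xi)=0$ and $\|\xi\|_\infty\le1$, then $U_z$ is a linearly stable dark mode.*

*Proof. Currents.* For any neighbors $n,n'\in\mathbb Z^d$, let $I^0_{nn'}$ be the flux of $\operatorname{Im}(\overline{U_z}\nabla U_z)$ from $B_n$ to $B_{n'}$. For $n\in\Lambda$, put

$$c_n=(PU_z)_n,\qquad \alpha_n=\langle z_n\beta(\cdot-Ln),U_z\rangle=\int\beta Q+o(1)>0 .$$

Multiply the equation of Lemma 4 by $\overline{U_z}$ and integrate the imaginary part over a cell. This gives

$$(\operatorname{div}I^0)_n=2\alpha_nc_n\ \text{ on }\Lambda,\qquad \operatorname{div}I^0=0\ \text{ on }S.\tag{9}$$

By reflection symmetry, the flux of $u_z$ alone is exactly $J\operatorname{Im}(\bar z_nz_{n'})$. Let $r^0$ be the remainder. It vanishes for real patterns and is unchanged by a common phase. On a face, $u_z$ and $\nabla u_z$ are $O(\varepsilon^{1-})$. Equation (7) and $J\ge\varepsilon^{9/4}$ therefore give

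$$|r^0_{nn'}(z)-r^0_{nn'}(z')|\le O(\varepsilon^{5/2-})\,\delta_n=o(J)\,\delta_n .$$

Rotate $z'$ so that it agrees with $z$ at an occupied site nearest to $n$. Every occupied $n''$ can be reached from that site by a path in $\Lambda$ of length at most $C(1+|n-n''|)$. Summing phase differences along the path gives

$$\delta_n\le C\sum_be^{-\operatorname{dist}(n,b)/C}\,|\xi_b-\xi'_b|,$$

where $b$ runs over the bonds of $\Lambda$. Young's inequality proves Eq. (8) for $r^0$.

Finitely many bonds lead from $\Lambda$ into $S$. They carry only the remainder $r^0$, and their currents sum to zero by Eq. (9). Reroute each of these currents along a fixed path in $\Lambda$ to one fixed occupied site. The resulting field $I$ satisfies Eq. (8) and $\operatorname{div}I=2\alpha c$. Thus $\operatorname{div}I=0$ implies $c=0$, and so $G(U_z)=0$.

*Stability.* At such a solution, vary the pattern as $z_ne^{is\theta_n}$, with $\theta$ finitely supported. A dot denotes the derivative at $s=0$. Then

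$$\mathcal H\dot U+P^*\dot c=0,\qquad \dot c=P\dot U-\alpha\theta .$$

Hence $\dot c=-M\alpha\theta$, where $M=1-P\mathcal K^{-1}P^*$. Summation by parts and Eq. (8) give

$$\langle\alpha\theta,M\alpha\theta\rangle=-\tfrac12\langle\theta,\operatorname{div}\dot I\rangle=\tfrac12\langle\nabla\theta,\dot I\rangle\ge\tfrac J2\,(\cos1-o(1))\,\|\nabla\theta\|_{\ell^2}^2,$$

where each bond is counted once. By density, $M\ge0$.

For $v\in H^1$ and $a\in\ell^2(\Lambda)$, put $v'=v-\mathcal K^{-1}P^*a$. Expanding both sides shows that

$$\langle v,\mathcal Hv\rangle+\|a-Pv\|^2=\langle v',\mathcal Kv'\rangle+\langle a,Ma\rangle .$$

As forms in $(v,a)$, the left side has index $\operatorname{ind}\mathcal H$ and the right side has index $\operatorname{ind}\mathcal K=2k|S|$. Lemma 5 applies. ∎

**Theorem 2.** *Let $d=2$ or $3$. Every finite nonempty set $S\subset\mathbb Z^d$ with connected complement is the core of a real, linearly stable dark mode $u$, and*

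$$\|u-\Phi\|_{L^\infty(B_n)}\le Ce^{-\operatorname{dist}(n,S)}.$$

*For a single empty well, $\mathcal N$ may also be any compact subset of $(0,1)$, including the midpoint.*

*Proof.* Apply Lemma 6 with $\xi=0$. Comparing the pattern with $z'\equiv1$ in Eq. (7) gives the decay.

For the last claim, take $S=\{0\}$. Apart from $\nu\notin\mathbb Z$, nonresonance was used only in Lemma 3(c). As $\nu\to1/2$, the circles about $\pm i\nu$ also enclose the $l=1$ modes of the empty well. Each of these modes is odd in one coordinate. Since $A$ commutes with the coordinate reflections, we may restrict $\Pi$ to functions even in every coordinate. There $\Pi=E+o(1)$, and the proof of Lemma 3(c) is unchanged. ∎

The mechanism is a frequency mismatch. An empty well has negative-energy modes at the frequencies $\nu-l$, and the surrounding condensate has no excitations at those frequencies. This mismatch keeps the dip in place without a defect.

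### 3.3 Two-dimensional Dark Gap Vortices

**Theorem 3.** *There is an absolute constant $C_0\ge1$ with the following property. Let $d=2$, let $m\ne0$ be an integer, and let $S=\{n:|n|<R\}$ with $R\ge C_0m^2$. Then $S$ is the core of a linearly stable dark mode $u$ such that $|u|/\Phi\to1$ at infinity and $u$ has winding number $m$ on every large circle. For $m=\pm1$, the same holds with $S=\{0\}$.*

*Proof. Step 1: a projection.* On square-summable fields on the bonds of $\Lambda$, let $\Gamma$ be the orthogonal projection whose kernel is the space of divergence-free fields. Fields in its range have zero circulation.

Let $\Pi_0$ be the orthogonal projection onto divergence-free fields on all of $\mathbb Z^2$. By the discrete Calderón–Zygmund theorem, $\Pi_0$ is bounded on $\ell^p$ for $1<p<\infty$ (see, e.g., Ref. 21). Extend fields on $\Lambda$ by zero. Then $1-\Gamma=\Pi_0-\Pi_1$, where $\Pi_1$ projects onto the span of the finitely many fields $\Pi_0\mathbf 1_b$ with $b$ touching $S$. So $\Gamma$ is bounded on the same spaces. By Riesz–Thorin interpolation, we can fix $p>2$ with $\|\Gamma\|_{\ell^p\to\ell^p}\le2$.

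The kernel of $\Gamma$ in $\ell^p$ again consists exactly of the divergence-free fields. One inclusion follows by density. For the other, let $f\in\ell^p$ be divergence-free. Then $(1-\Pi_0)f$ has zero divergence and zero curl. Its components are harmonic and tend to zero, so they vanish. Hence $\Pi_0f=f$ and $\Pi_1f=0$.

*Step 2: the limiting phase equation.* Let $R\ge1$. On each bond of $\Lambda$, let $\xi^0$ be $m$ times the increment of the polar angle. At plaquette centers $n^*$, define

$$\Psi(n^*)=m\log\max(|n^*|,R+1).$$

Let $f_b$ be the value of $\Psi$ to the right of the bond $b$ minus its value to the left. Then $f$ is divergence-free and vanishes on bonds touching $S$.

Write $|b|$ for the distance of $b$ from the origin. We have $|\xi^0_b|\le C|m|/|b|$. Since the logarithm of the radius and the polar angle are conjugate harmonic functions, $|\xi^0_b-f_b|\le C|m|/|b|^2$ for $|b|\ge R+2$. On the remaining $O(R)$ bonds, the difference is at most $C|m|/R$.

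Let $F$ be the $C^1$ function that equals $\sin$ on $[-1,1]$ and is affine on either side. Then $\cos1\le F'\le1$, and

$$\|F(\xi^0)-f\|_{\ell^2}\le C\left(|m|R^{-1/2}+|m|^3R^{-2}\right).\tag{10}$$

The map $\zeta\mapsto\Gamma[\zeta-F(\xi^0+\zeta)+f]$ is a contraction of $\Gamma\ell^2$, with constant $1-\cos1<1/2$. Its fixed point $\zeta^*$ is the unique element of $\Gamma\ell^2$ for which $F(\xi^0+\zeta^*)$ is divergence-free. The norm of $\zeta^*$ is at most twice the bound in Eq. (10).

Put $\xi^*=\xi^0+\zeta^*\in\ell^p$. If $R\ge C_0m^2$ with $C_0$ large, then

$$\|\xi^*\|_\infty\le\pi/4,\qquad\operatorname{div}\sin\xi^*=0.\tag{11}$$

Equation (11) also holds for $R=1$ and $m=1$. To see this, write $\zeta^*=\nabla\eta$ with $\eta(1,0)=0$. By uniqueness, $\eta$ is invariant under quarter turns and odd under the lattice reflections. It therefore vanishes on the axes and diagonals.

In the octant $0\le n_2\le n_1$, the phase $\theta=\arg n+\eta$ obeys the discrete maximum principle, because $F$ is odd and strictly increasing. Let $E_N$ be the sum of $|\nabla\eta|^2$ along the column $n_1=N$. On that column, $|\eta|^2\le NE_N$. Since $\sum E_N<\infty$, we have $NE_N\to0$ along a subsequence. The maximum principle on the corresponding triangles gives $0\le\theta\le\pi/4$. Every bond lies in some closed octant, so Eq. (11) follows. The case $m=-1$ follows by changing signs.

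*Step 3: the full equation.* On the ball $\|\zeta\|_{\ell^p}\le1/5$ in $\Gamma\ell^p$, define

$$\mathcal T\zeta=\Gamma\left[\zeta-\sin(\xi^*+\zeta)-J^{-1}r(\xi^*+\zeta)\right].$$

On this ball, $\|\xi^*+\zeta\|_\infty<1$. By Eq. (8), the Lipschitz constant of $\mathcal T$ is at most $2(1-\cos1)+o(1)<0.95$. By Step 1 and Eq. (11), $\Gamma\sin\xi^*=0$, so $\|\mathcal T0\|_{\ell^p}=o(1)$.

Thus $\mathcal T$ has a fixed point $\zeta$ for large $\omega$. The phase field $\xi=\xi^*+\zeta$ satisfies $\Gamma I(\xi)=0$, that is, $\operatorname{div}I(\xi)=0$. Lemma 6 gives a linearly stable dark mode $u=U_z$.

Since $\xi\in\ell^p$, it tends to zero at infinity. Comparing $z$ with the constant pattern of value $z_n$ in Eq. (7) gives

$$\|u-z_n\Phi\|_{L^\infty(B_n)}\to0\quad\text{as }|n|\to\infty .$$

As $\Phi$ has a positive minimum, $|u|/\Phi\to1$. The phase increment of $u$ around a large loop then equals the circulation of $\xi$. This is the circulation of $\xi^0$, namely $2\pi m$. ∎

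## 4 Conclusion

A sufficiently deep perfect optical lattice supports linearly stable dark gap solitons and clusters in one, two and three dimensions, and dark gap vortices of every charge in two dimensions. In this regime, neither the defects nor the bound on the charge found in Ref. 3 is needed. The modes occupy every gap between the single-well levels, away from isolated resonances.

The depth threshold $V_*$ is not computed, so the theorems do not decide what happens at the moderate depths simulated in Ref. 3. The stability proved is linear, and slow nonlinear decay through higher-order resonances is not excluded. The behavior at most resonant values of $\nu$, and the smallest core that can hold a given charge, also remain open.
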